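\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\wt}{\widetilde T}
\newcommand{\spfl}{\mathfrak{sf}}
\newcommand{\nminus}{\mathrm n_-}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[On the restriction formula for the spectral flow]{On the restriction formula for the spectral flow:\\ a short proof}
\author{Claude}
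\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Benevieri and Piccione comparing the spectral flow of a continuous path of symmetric Fredholm forms with that of its restriction to a closed subspace of finite codimension. The boundary terms are read off from one exact sequence, which holds whether or not the forms are degenerate. The formula then follows directly from the definition of spectral flow. The path is arbitrary, and the subspace may vary continuously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{spectral flow} of a path of self-adjoint Fredholm operators counts, with signs, the eigenvalues that cross zero. It takes over the role of the Morse index when a variational problem is strongly indefinite, as happens in bifurcation theory (see \cite{FPR}) and for semi-Riemannian geodesics (see \cite{PPT}).

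In such problems, imposing finitely many constraints or changing the boundary conditions amounts to restricting a path of bilinear forms to a closed subspace of finite codimension. Benevieri and Piccione \cite[Theorem~4.4]{BP} computed the resulting change of spectral flow from data at the two endpoints, and applied the result to periodic geodesics. Their formula extends the classical formula for the index of a restricted quadratic form in finite dimension (see \cite{BTZ,Mad}).

The proof in \cite{BP} treats paths of compact perturbations of a fixed symmetry; other paths are brought to this form by cogredience. Its core is the computation of a relative dimension of negative eigenspaces, carried out by passing through an intermediate subspace and treating two special configurations separately. Zhu \cite[\S2.3]{Zhu} had earlier computed a relative Morse index along similar lines, and a related formula is in \cite[Proposition~2.5]{PPT}. The simplest proof known to us is due to Vit\'orio \cite{Vit2}, building on \cite{Vit1}. He closes up the path using the connectedness of the set of invertible strongly indefinite operators, and applies the invariance of the spectral flow under cogredience and under compact perturbations of loops. For degenerate endpoints he finds, by a transversality theorem, a smaller subspace which is nondegenerate at both ends, and then appeals to the finite dimensional formula.

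The purpose of this note is to prove the formula (Theorem~\ref{thm:main}) without any of these reductions. We add together three subspaces: the negative eigenspace of the restricted form, the kernel of the restricted form, and the negative eigenspace of the form on the complement that it defines. We then project the sum orthogonally to the negative eigenspace of the whole form. One sign comparison gives the kernel of this map, and a second shows that it is onto (Proposition~\ref{prop:exact}). Its Fredholm index yields all the boundary terms at once. There is no distinction of cases, the path is never deformed, and the finite dimensional formula is a consequence rather than an input. Besides the definition of spectral flow, we use only the spectral theorem and the basic properties of the Fredholm index. We obtain both equalities of \cite[Theorem~4.4]{BP}, including the one on relative dimensions, for every continuous path.

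The tools are classical. Projecting a nonpositive subspace to the negative eigenspace is the usual way to prove Sylvester's law of inertia, and to describe maximal nonpositive subspaces of an indefinite inner product space (see \cite{Bog}). The passage from spectral flow to relative dimensions by means of a level in the resolvent set is also a known device (see \cite{Les,DR}). Our contribution is the exact sequence of Proposition~\ref{prop:exact}, which we have not seen elsewhere, and the proof that results from it.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:comm} recalls, with proofs, what is needed about relative dimension, and establishes the exact sequence. In Section~\ref{sec:sf} we deduce the formula, first for a fixed subspace and then for a continuous family of subspaces (Corollary~\ref{cor:family}).

\section{Preliminaries. Fredholm forms and their restrictions}\label{sec:prelim}

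Let $\Hc$ be a real Hilbert space, not necessarily separable. We write $P_\Ec$ for the orthogonal projection onto a closed subspace $\Ec$, and $\chi_J$ for the characteristic function of a set $J\subseteq\mathbb R$.

A \emph{symmetric Fredholm form} is a bilinear form $Q=\langle A\,\cdot,\cdot\rangle$, where $A$ is a bounded self-adjoint Fredholm operator. For such an operator $\Img A=(\Ker A)^\perp$, and $0$ is not an accumulation point of the spectrum. By the spectral theorem, the space splits orthogonally as
\[
V^-(A)\oplus\Ker A\oplus V^+(A),
\]
where $A$ maps each of $V^\pm(A)$ onto itself, and $Q$ is negative definite on $V^-(A)$ and positive definite on $V^+(A)$. We call $V^-(A)$ the \emph{negative eigenspace} of $Q$; its dimension is the Morse index $\nminus(Q)$. Since $A\,V^-(A)=V^-(A)$, a vector is orthogonal to $V^-(A)$ if and only if it is $Q$-orthogonal to $V^-(A)$. The splitting also shows that
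\begin{equation}\label{eq:sign}
x\perp V^-(A)\quad\Longrightarrow\quad Q(x,x)\ge0,\ \text{with equality only if }Ax=0.
\end{equation}

\medskip
\noindent\textbf{Standing notation.} We fix a symmetric Fredholm form $B=\langle T\cdot,\cdot\rangle$ on $\Hc$ and a closed subspace $\Vc$ of finite codimension. The restriction of $B$ to $\Vc$ is represented by $\wt=P_\Vc T|_\Vc$. We set
\[
\Nc=\Vc^{\perp_B}=\{x\in\Hc: B(x,v)=0\text{ for all }v\in\Vc\},\qquad \Zc=\Vc\cap\Nc=\Ker\wt .
\]
The space $\Nc=T^{-1}(\Vc^\perp)$ is finite dimensional, as $\Ker T$ and $\Vc^\perp$ are. The operator $P_\Vc TP_\Vc=\wt\oplus0$ differs from $T$ by an operator of finite rank. Hence it is Fredholm, and so is $\wt$.

\section{Commensurable subspaces and negative eigenspaces}\label{sec:comm}

\subsection{Relative dimension}
This subsection is standard; see \cite{Abb,ASS}.

\begin{defin}
Closed subspaces $\Ec,\Fc$ of $\Hc$ are \emph{commensurable} when $P_\Ec-P_\Fc$ is compact. Their \emph{relative dimension} is then
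\[
\dim(\Ec,\Fc)=\dim(\Ec\cap\Fc^\perp)-\dim(\Fc\cap\Ec^\perp).
\]
\end{defin}

\begin{lem}\label{lem:reldim}
Let $\Ec$ and $\Fc$ be commensurable.
\begin{enumerate}
\item[(a)] The operator $P_\Ec|_\Fc:\Fc\to\Ec$ is Fredholm, of index $-\dim(\Ec,\Fc)$.
\item[(b)] Enlarging $\Ec$ by $k$ dimensions raises $\dim(\Ec,\Fc)$ by $k$, and enlarging $\Fc$ by $k$ dimensions lowers it by $k$.
\item[(c)] The relative dimension is constant along any path of commensurable pairs $(\Ec_t,\Fc_t)$ whose projections are norm continuous.
\end{enumerate}
\end{lem}

\begin{proof}
We have $P_\Fc P_\Ec|_\Fc=I_\Fc+P_\Fc(P_\Ec-P_\Fc)|_\Fc$, and likewise with $\Ec$ and $\Fc$ exchanged. Thus $P_\Ec|_\Fc$ is invertible modulo compact operators, and it is invertible if $\|P_\Ec-P_\Fc\|<1$. Its kernel is $\Fc\cap\Ec^\perp$, and the orthogonal complement of its image in $\Ec$ is $\Ec\cap\Fc^\perp$. This proves (a).

Enlarging the domain by $k$ dimensions raises the index by $k$. This gives the claim on $\Fc$ in (b), and the claim on $\Ec$ follows by antisymmetry.

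For (c), fix $s$. For $t$ near $s$, the first and last of the projections
\[
\Fc_s\longrightarrow\Fc_t\longrightarrow\Ec_t\longrightarrow\Ec_s
\]
are invertible, so the composition has index $-\dim(\Ec_t,\Fc_t)$. The composition acts between fixed spaces and is continuous in $t$, so its index is locally constant.
\end{proof}

\subsection{The negative eigenspace of a restriction}
The next lemma is a special case of \cite[Proposition~2.3.2]{Abb}.

\begin{lem}\label{lem:comm}
The spaces $V^-(T)$ and $V^-(\wt)$ are commensurable.
\end{lem}

\begin{proof}
The function $\chi_{(-\infty,0)}$ is continuous on the union of the spectra of the Fredholm operators $T$ and $\wt\oplus0$. On this compact set it is therefore a uniform limit of polynomials $p_n$. The operators $p_n(T)-p_n(\wt\oplus0)$ have finite rank, and they converge in norm to $P_{V^-(T)}-P_{V^-(\wt)}$.
\end{proof}

We come to the central step. Let $\Nc^-\subseteq\Nc$ be the negative eigenspace of $B|_{\Nc\times\Nc}$, and define
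\[
\Phi:V^-(\wt)\times\Nc^-\times\Zc\longrightarrow V^-(T),\qquad \Phi(v,w,z)=P_{V^-(T)}(v+w+z).
\]

\begin{prop}\label{prop:exact}
The sequence
\[
0\longrightarrow\Vc\cap\Ker T\xrightarrow{\ z\mapsto(0,0,z)\ }V^-(\wt)\times\Nc^-\times\Zc\xrightarrow{\ \Phi\ }V^-(T)\longrightarrow0
\]
is exact, and
\begin{equation}\label{eq:static}
\dim\big(V^-(T),V^-(\wt)\big)=\nminus\big(B|_{\Nc\times\Nc}\big)+\dim(\Vc\cap\Nc)-\dim(\Vc\cap\Ker T).
\end{equation}
\end{prop}

\begin{proof}
The spaces $\Nc^-$ and $\Zc$ are finite dimensional. By Lemmas~\ref{lem:comm} and \ref{lem:reldim}(a), $\Phi$ is therefore Fredholm, with
\[
\ind\Phi=-\dim\big(V^-(T),V^-(\wt)\big)+\dim\Nc^-+\dim\Zc .
\]
Exactness says that this index is $\dim(\Vc\cap\Ker T)$, which is \eqref{eq:static}. So it remains to find the kernel and the image of $\Phi$.

\smallskip
\emph{The kernel.} Suppose that $\Phi(v,w,z)=0$, and put $x=v+w+z$. Then $x\perp V^-(T)$, so $B(x,x)\ge0$ by \eqref{eq:sign}. On the other hand, $\Vc$ and $\Nc$ are $B$-orthogonal and $z$ lies in both, so
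\[
B(x,x)=B(v,v)+B(w,w)\le0 .
\]
Hence $v=w=0$, and $Tz=Tx=0$ by the equality case of \eqref{eq:sign}. Conversely, $\Vc\cap\Ker T$ is contained in $\Zc$ and orthogonal to $V^-(T)$.

\smallskip
\emph{The image.} The image is closed, so it suffices to show that a vector $y\in V^-(T)$ orthogonal to it is zero. Write $y=Tx$ with $x\in V^-(T)$. For every $u$ in $V^-(\wt)+\Nc^-+\Zc$ we have
\begin{equation}\label{eq:orth}
B(x,u)=\langle y,u\rangle=\langle y,P_{V^-(T)}u\rangle=0 .
\end{equation}
Taking $u\in\Zc=\Ker\wt$, we see that $P_\Vc Tx$ is orthogonal to $\Ker\wt$. Thus $P_\Vc Tx=\wt v$ for some $v\in\Vc$, which means that $w=x-v$ lies in $\Nc$. Since $\Vc$ and $\Nc$ are $B$-orthogonal, \eqref{eq:orth} now shows that $v$ is $B$-orthogonal to $V^-(\wt)$ and that $w$ is $B$-orthogonal to $\Nc^-$. Applying \eqref{eq:sign} in $\Vc$ and in $\Nc$, we get
\[
B(x,x)=B(v,v)+B(w,w)\ge0 .
\]
But $B$ is negative definite on $V^-(T)$. Hence $x=0$ and $y=0$.
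\end{proof}

\begin{rem}
Formula \eqref{eq:static} is \cite[Proposition~3.18]{BP}. When $\Hc$ is finite dimensional, its left hand side is $\nminus(B)-\nminus(B|_{\Vc\times\Vc})$, and one recovers the classical index formula.
\end{rem}

\section{The formula for the spectral flow}\label{sec:sf}

\subsection{The definition of spectral flow}
As in \cite{BP}, we use the definition of Phillips \cite{Phi}. Let $(T_t)_{t\in[a,b]}$ be a norm continuous path of bounded self-adjoint Fredholm operators. Choose a partition $a=t_0<\dots<t_m=b$ and numbers $\varepsilon_i>0$ such that, on $[t_{i-1},t_i]$, the projection $\chi_{[-\varepsilon_i,\varepsilon_i]}(T_t)$ has finite rank and is norm continuous in $t$. Then
\begin{equation}\label{eq:defsf}
\spfl(T,[a,b])=\sum_{i=1}^m\Big(\rk\chi_{[0,\varepsilon_i]}(T_{t_i})-\rk\chi_{[0,\varepsilon_i]}(T_{t_{i-1}})\Big),
\end{equation}
and the sum does not depend on the choices. The endpoints need not be invertible. In finite dimension the sum equals $\dim V^-(T_a)-\dim V^-(T_b)$.

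We also recall a standard consequence of the functional calculus: the spectral projection of $T_t$ for an interval is norm continuous in $t$ as long as the ends of the interval stay outside the spectrum.

\subsection{The case of a fixed subspace}
For a symmetric Fredholm form $B$, we denote the right hand side of \eqref{eq:static} by
\[
c(B,\Vc)=\nminus\big(B|_{\Vc^{\perp_B}\times\Vc^{\perp_B}}\big)+\dim\big(\Vc\cap\Vc^{\perp_B}\big)-\dim\big(\Vc\cap\Ker B\big),
\]
where $\Ker B=\Ker T$. The following is \cite[Theorem~4.4]{BP}, without the hypothesis that the $T_t$ be compact perturbations of a fixed symmetry.

\begin{teo}\label{thm:main}
Let $B_t=\langle T_t\,\cdot,\cdot\rangle$, $t\in[a,b]$, be a continuous path of symmetric Fredholm forms on $\Hc$. Let $\Vc$ be a closed subspace of finite codimension, and put $\wt_t=P_\Vc T_t|_\Vc$. Then
\begin{equation}\label{eq:main}
\begin{aligned}
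\spfl(T,[a,b])&-\spfl(\wt,[a,b])\\
&=\dim\big(V^-(T_a),V^-(\wt_a)\big)-\dim\big(V^-(T_b),V^-(\wt_b)\big)\\
&=c(B_a,\Vc)-c(B_b,\Vc).
\end{aligned}
\end{equation}
\end{teo}

\begin{proof}
The second equality is Proposition~\ref{prop:exact}. We prove the first.

For a given $t$ and all small $\varepsilon>0$, the numbers $\pm\varepsilon$ lie outside the spectra of $T_t$ and $\wt_t$, and both $\chi_{[-\varepsilon,\varepsilon]}(T_t)$ and $\chi_{[-\varepsilon,\varepsilon]}(\wt_t)$ have finite rank. For fixed $\varepsilon$, these conditions persist near $t$. Both sides of the equality are additive under subdivision of $[a,b]$, so by compactness we may assume that a single $\varepsilon$ works on the whole interval.

The spaces $V^-(T_t-\varepsilon)$ and $V^-(\wt_t-\varepsilon)$ then vary continuously with $t$. They are commensurable, by Lemma~\ref{lem:comm} applied to the invertible operator $T_t-\varepsilon$. By Lemma~\ref{lem:reldim}(c), their relative dimension does not depend on $t$.

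These spaces are obtained from $V^-(T_t)$ and $V^-(\wt_t)$ by adding the eigenvectors with eigenvalue in $[0,\varepsilon]$. By Lemma~\ref{lem:reldim}(b), their relative dimension is
\[
\dim\big(V^-(T_t),V^-(\wt_t)\big)+\rk\chi_{[0,\varepsilon]}(T_t)-\rk\chi_{[0,\varepsilon]}(\wt_t).
\]
Equating the values at $t=a$ and $t=b$, and using \eqref{eq:defsf} with $m=1$, gives the first equality.
\end{proof}

\subsection{The case of a continuous family of subspaces}
Let $\mathcal D=\{\Vc_t\}_{t\in[a,b]}$ be a family of closed subspaces of finite codimension, with $t\mapsto P_{\Vc_t}$ norm continuous. An \emph{orthogonal trivialization} of $\mathcal D$ is a continuous path of orthogonal operators $\Psi_t$ carrying $\Vc_t$ onto a fixed subspace $\Vc_\star$. Such trivializations exist. Indeed, if $P,P'$ are orthogonal projections with $\|P-P'\|<1$, then
\[
\big(P'P+(I-P')(I-P)\big)\big(I-(P-P')^2\big)^{-1/2}
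\]
is an orthogonal operator carrying $\Img P$ onto $\Img P'$ (see \cite[Ch.~I, \S\S4.6 and 6.8]{Kat}), and one composes these operators along a fine partition of $[a,b]$.

Following \cite{BP}, let $\spfl(T,\mathcal D;[a,b])$ be the spectral flow of the path $P_{\Vc_\star}\Psi_tT_t\Psi_t^*|_{\Vc_\star}$. The next statement corresponds to \cite[Theorem~4.15]{BP}, with the restricted operators carried back from $\Vc_\star$ to $\Vc_t$.

\begin{cor}\label{cor:family}
Let $B_t$ and $T_t$ be as in Theorem~\ref{thm:main}, and put $\wt_t=P_{\Vc_t}T_t|_{\Vc_t}$. For every orthogonal trivialization of $\mathcal D$,
\[
\begin{aligned}
\spfl(T,[a,b])&-\spfl(T,\mathcal D;[a,b])\\
&=\dim\big(V^-(T_a),V^-(\wt_a)\big)-\dim\big(V^-(T_b),V^-(\wt_b)\big)\\
&=c(B_a,\Vc_a)-c(B_b,\Vc_b).
\end{aligned}
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the path $\Psi_tT_t\Psi_t^*$ and the subspace $\Vc_\star$. This path has the same spectral flow as $T$, because orthogonal conjugation preserves the ranks in \eqref{eq:defsf}. The isometry $\Psi_t$ carries the pair $(T_t,\Vc_t)$ to the pair $(\Psi_tT_t\Psi_t^*,\Vc_\star)$, so the endpoint terms also agree.
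\end{proof}

\end{document}
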